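\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\TT{\mathbb{T}}
\def\cT{\mathcal{T}}
\def\cR{\mathcal{R}}
\def\cC{\mathcal{C}}
\def\cL{\mathcal{L}}
\def\cI{\mathcal{I}}
\def\cJ{\mathcal{J}}
\def\cK{\mathcal{K}}
\DeclareMathOperator\Div{div}
\DeclareMathOperator\curl{curl}
\DeclareMathOperator\Id{Id}
\DeclareMathOperator\dist{dist}
\DeclareMathOperator\supp{supp}
\DeclareMathOperator\tr{tr}

\begin{document}

\title[A short proof of the extension theorem for the Euler equations]{A short proof of the extension theorem\\ for weak solutions of the 3d Euler equations}
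\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Enciso, Pe\~nafiel-Tom\'as and Peralta-Salas characterized the smooth solutions of the 3d Euler equations on a bounded region that extend to admissible weak solutions on $\RR^3$ of class $C^\beta$, $\beta<1/3$. We give a short, self-contained proof of their theorem, including the control of the support and of the energy profile. The main idea is to leave the nonlocal part of the gluing error in a thin collar where the velocity is still smooth. The Mikado flows of consecutive time intervals can be given the same phase there, so that error need not be localized in time. The gluing is linear and explicit, and all the estimates are in the supremum norm.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

De Lellis and Sz\'ekelyhidi~\cite{DS} showed that Nash's iteration for isometric embeddings~\cite{Nash} has a counterpart for the incompressible Euler equations
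\[
\partial_tv+\Div(v\otimes v)+\nabla p=0,\qquad \Div v=0 .
\]
The natural limit of this method is Onsager's H\"older exponent $1/3$, above which weak solutions conserve energy~\cite{CET}. Isett~\cite{Isett} reached every smaller exponent by combining the Mikado flows of Daneri and Sz\'ekelyhidi~\cite{DaS} with a gluing procedure that concentrates the error in separated time intervals. Buckmaster, De Lellis, Sz\'ekelyhidi and Vicol~\cite{BDSV} shortened his argument and prescribed the energy, and Giri and Radu~\cite{GR} replaced the gluing by a linear Newton iteration that also works in the plane.

These constructions take place on the torus. Below the exponent $1/5$, solutions with compact support in space were obtained by Isett and Oh~\cite{IO}. Between $1/5$ and $1/3$ the difficulty is that gluing is nonlocal, because of the pressure. This range is the subject of the work of Enciso, Pe\~nafiel-Tom\'as and Peralta-Salas~\cite{EPP}, whose main result is an extension theorem for local smooth solutions. Their argument uses Hodge theory on domains with boundary, Besov estimates in thin shells, a long chain of forced Euler flows at each step of the iteration, and the estimates of~\cite{BDSV}. We know of no other proof.

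\subsection{Main result}

Our purpose is to prove the theorem of~\cite{EPP} without any of these tools. A continuous, weakly divergence-free field $v$ is a \emph{weak solution} on $\RR^3\times(0,T)$ if
\[
\iint \big(\partial_t\varphi\cdot v+\nabla\varphi:(v\otimes v)\big)\,dx\,dt=0
\]
for every divergence-free $\varphi\in C_c^\infty(\RR^3\times(0,T),\RR^3)$. It is \emph{admissible} if $\|v(t)\|_{L^2}\le\|v(0)\|_{L^2}<\infty$ for all $t$. We write $\nu$ for the outer unit normal.

\begin{theorem}[{\cite[Theorem 1.1]{EPP}}]\label{T.main}
Let $\Omega\subset\RR^3$ be a bounded open set with smooth boundary, let $T>0$ and $0<\beta<1/3$, and let $(v_0,p_0)\in C^\infty(\overline\Omega\times[0,T])$ solve the Euler equations. Then $v_0$ is the restriction of an admissible weak solution $v\in C^\beta(\RR^3\times[0,T])$ if and only if
\begin{equation}\label{E.comp}
\int_\Sigma v_0\cdot\nu=\int_\Sigma\big[(a\cdot x)\partial_tv_0+(a\cdot v_0)v_0+p_0a\big]\cdot\nu=0
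\end{equation}
for every component $\Sigma$ of $\partial\Omega$, every $a\in\RR^3$ and every $t\in[0,T]$. This is always the case when $\partial\Omega$ is connected.

Moreover, if \eqref{E.comp} holds and $\Omega'\supset\overline\Omega$ is open, there is $e_0>0$, independent of~$\beta$, with the following property. For each $e\in C^\infty([0,T],[e_0,\infty))$, the field $v_0$ extends to a weak solution $v\in C^\beta(\RR^3\times[0,T])$ with spatial support in $\Omega'$ and $\|v(t)\|_{L^2(\RR^3)}=e(t)$.
\end{theorem}

No result of~\cite{EPP} and no convex integration theorem is used below. We do not discuss the applications to vortex sheets and blowup given in~\cite{EPP}.

\subsection{Strategy of the proof}

As in~\cite{EPP}, there are two stages. First we extend $v_0$ as a \emph{subsolution}, that is, a smooth triple $(V,\Pi,S)$, with $S$ a symmetric matrix, such that
\begin{equation}\label{E.sub}
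\partial_tV+\Div(V\otimes V)+\nabla\Pi=\Div S,\qquad\Div V=0 .
\end{equation}
This only takes a few integrations in a neighborhood of $\partial\Omega$. Then we remove the stress $S$ by means of the following variant of~\cite[Theorem 1.7]{EPP}, where $\|S\|$ is the supremum of the operator norm.

\begin{theorem}\label{T.ci}
Let $D\subset\RR^3$ be a nonempty bounded open set. Let $V\in C_c^\infty(\RR^3\times\RR)$ be a divergence-free field, and let $S\in C_c^\infty(\RR^3\times\RR)$ be a symmetric matrix that vanishes, with all its derivatives, outside $D\times\RR$. Let $E\in C^\infty(\RR)$ be constant near $+\infty$ and near $-\infty$, and assume that
\begin{equation}\label{E.energy}
E(t)>\int|V(x,t)|^2\,dx+6|D|\,\|S\|\qquad\text{for all }t.
\end{equation}
Then for each $\beta<1/3$ there is a divergence-free $v\in C^\beta(\RR^3\times\RR)$ such that $v=V$ outside $D\times\RR$, $\int|v(x,t)|^2dx=E(t)$, and
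\begin{equation}\label{E.weak}
\iint\big(\partial_t\varphi\cdot(v-V)+\nabla\varphi:(v\otimes v-V\otimes V+S)\big)\,dx\,dt=0
\end{equation}
for all divergence-free $\varphi\in C_c^\infty(\RR^3\times\RR,\RR^3)$.
\end{theorem}

Thus $v$ is a weak solution on any time interval where \eqref{E.sub} holds. The case $V=S=0$ already contains the flexible part of Onsager's conjecture.

Let us explain the ideas. Gluing is needed because Mikado flows started at different times have different phases, and would collide unless the stress vanishes between them. On $\RR^3$ there is an obstruction to this. If two subsolutions $(v,p,R)$ and $(v',p',R')$ agree outside a compact region of space, testing their difference against the gradient of a harmonic function $h$ gives
\begin{equation}\label{E.obstruction}
\int(R-R'):\nabla^2h\,dx=\int(v\otimes v-v'\otimes v'):\nabla^2h\,dx .
\end{equation}
So one cannot in general clear a whole time slice of stress while keeping the velocity at that time. Our scheme does not try to, and it rests on three observations.

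\begin{enumerate}
\item At each step the velocity differs from $V$ only in a compact subset of $D$. We start the phase of each time interval from the Lagrangian coordinates of $V$, instead of from the identity. Away from that compact set all the phases then coincide, and the stress may be nonzero at all times. A collar in that region absorbs the error of cutting off the gluing, and it also serves to adjust the energy.
\item The gluing correction is a differential operator applied to a cut-off Newtonian potential. This makes it divergence-free and compactly supported with no compatibility conditions, and it is found by summing finitely many terms of a Neumann series.
\item Oscillatory errors are handled by convolution with a compactly supported kernel that inverts the divergence up to a low-pass filter. The bound for this operator is just the $L^1$ norm of the kernel.
\end{enumerate}

The price of (1) is one extra inductive estimate, on $\partial_tR$ in a weak norm, which ensures that the stress in the collar varies slowly in time.

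Several ingredients are borrowed. Gluing in time, and the idea of solving an evolution equation for an antidivergence of the correction, come from~\cite{Isett}. Linearized gluing appears in~\cite{CL,GR}, and our time scale $\tau$ is the one found in~\cite{GR}. Newton steps followed by Mikado flows have been used for the periodic compressible equations in~\cite{MQ}. The perturbation follows~\cite{DaS,BDSV}; in particular, \cite{DaS} uses the global Lagrangian coordinates of a smooth subsolution for a single step. Mollifiers with many vanishing moments are used as in~\cite{IsettBook}. The exhaustion of $D$ by the distance to its boundary, and the correction of the angular momentum in Section~\ref{S.ext}, are taken from~\cite{EPP}. What we believe to be new is (1), together with the way (2) and (3) make the whole iteration local.

\begin{remark}
In~\cite[Sections 4.3 and 5]{EPP} the stress is reduced to the size of the next step on whole time slices where the velocity is unchanged. By \eqref{E.obstruction}, this requires the mean of the trace-free stress to be that small beforehand. We have not been able to deduce such a bound from the inductive hypotheses used there. The proof below does not need it.
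\end{remark}

\subsection{Organization of the paper}

The subsolution is constructed in Section~\ref{S.ext}. In Section~\ref{S.iter} we set up the iteration and deduce Theorem~\ref{T.ci} from it. Section~\ref{S.tools} introduces notation and three elementary lemmas, which are proved in Appendix~\ref{A.aux}. The gluing and the perturbation are carried out in Sections~\ref{S.glue} and~\ref{S.pert}, and Theorem~\ref{T.main} is proved in Section~\ref{S.main}.

Throughout, $\nabla$ denotes spatial derivatives and $\partial$ denotes spacetime derivatives. We set $(\nabla v)_{ij}=\partial_jv_i$ and $(\Div M)_i=\partial_jM_{ij}$, summing over repeated coordinate indices.

\section{Extension as a subsolution}\label{S.ext}

Let $\Omega,\Omega'$ be as in Theorem~\ref{T.main}. For each component $\Sigma$ of $\partial\Omega$ consider the outer collar
\[
D_\Sigma:=\{y+s\nu(y):y\in\Sigma,\ 0<s<s_0\}.
\]
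We take $s_0$ so small that $(y,s)$ are smooth coordinates and the closures of the collars are disjoint subsets of $\Omega'\setminus\Omega$. Let $D$ be their union. We say that a smooth function on $\RR^3\times[0,T]$ \emph{lives in} $D$ if it vanishes for $x\notin D$. All its derivatives then vanish there too.

\begin{lemma}\label{L.div}
If $g$ lives in $D$ and $\int_{D_\Sigma}g\,dx=0$ for all $\Sigma$ and $t$, then $g=\Div X$ for a vector field $X$ that lives in $D$.
\end{lemma}

\begin{proof}
In $D_\Sigma$ write $dx=J\,dy\,ds$, so that $J\Div X=\Div_\Sigma(JX^y)+\partial_s(JX^s)$. The function $\bar g:=\int_0^{s_0}Jg\,ds$ has zero mean on the closed connected surface $\Sigma$. Take $\zeta\in C_c^\infty((0,s_0))$ with integral one and set
\[
JX^y:=\zeta(s)\nabla_\Sigma\Delta_\Sigma^{-1}\bar g,\qquad JX^s:=\int_0^s(Jg-\zeta\bar g)\,ds' .
\]
Both components vanish to infinite order at $s=0$ and at $s=s_0$.
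\end{proof}

\begin{proposition}\label{P.ext}
If \eqref{E.comp} holds, there is a subsolution $(V,\Pi,S)$ on $\RR^3\times[0,T]$ such that $V=v_0$ on $\overline\Omega$, $V=0$ outside $\overline\Omega\cup D$, and $S$ lives in $D$.
\end{proposition}

\begin{proof}
Extend $(v_0,p_0)$ to smooth fields $(V_1,\Pi)$ supported in $\overline\Omega\cup D$. Then $\Div V_1$ lives in $D$, and its integral over $D_\Sigma$ is $-\int_\Sigma v_0\cdot\nu=0$. By Lemma~\ref{L.div}, after changing $V_1$ in $D$ we may assume that $\Div V_1=0$. The force $f:=\partial_tV_1+\Div(V_1\otimes V_1)+\nabla\Pi$ lives in $D$, and
\begin{equation}\label{E.flux}
a\cdot f=\Div\big[(a\cdot x)\partial_tV_1+(a\cdot V_1)V_1+\Pi a\big].
\end{equation}
Hence $\int_{D_\Sigma}f=0$ by \eqref{E.comp}, and $f=\Div M_1$ for a matrix $M_1$ that lives in $D$.

It remains to symmetrize $M_1$. Let $m_\Sigma(t)$ be the integral over $D_\Sigma$ of its skew part, and take $\zeta_\Sigma\in C_c^\infty(D_\Sigma)$ with integral one. Put
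\[
V:=V_1-\sum_\Sigma\Div\Big(\zeta_\Sigma\int_0^tm_\Sigma\Big),\qquad M:=M_1-\sum_\Sigma\zeta_\Sigma m_\Sigma+V\otimes V-V_1\otimes V_1 .
\]
Then $\Div V=0$, and \eqref{E.sub} holds with $M$ in place of $S$. The skew part of $M$ has zero integral over each collar. By Lemma~\ref{L.div} it equals $\partial_kB_{ijk}$, where $B_{ijk}=-B_{jik}$ lives in $D$. Belinfante's formula~\cite{Bel}
\[
S_{ij}:=\tfrac12(M_{ij}+M_{ji})+\partial_k(B_{ikj}+B_{jki})
\]
defines a symmetric matrix, and $\Div S=\Div M$ because $\partial_j\partial_kB_{jki}=0$.
\end{proof}

\section{Proof of Theorem~\ref{T.ci}}\label{S.iter}

\subsection{The iterative process}

It suffices to fix $\beta\in[\frac3{10},\frac13)$ and to construct a solution of class $C^{\beta'}$ for all $\beta'<\beta$. Set
\[
\alpha:=\tfrac12\big(\tfrac13-\beta\big),\qquad\gamma:=\beta+\alpha=\tfrac13-\alpha,\qquad b:=1+\frac\alpha\gamma,\qquad\varepsilon:=\frac{\alpha^2}{20\gamma},\qquad L:=\Big\lceil\frac4\varepsilon\Big\rceil .
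\]
To a frequency $\lambda$ we associate
\[
\lambda_+:=\lambda^b,\qquad\delta:=\lambda^{-2\gamma},\qquad\omega:=\lambda^{1-\beta},\qquad\sigma:=\lambda^{-\varepsilon}.
\]
Here $\delta$ is the size of the stress, $\omega$ is the size of the velocity gradient, and powers of $\sigma$ measure harmless losses. Note that $\sigma^L\le\lambda^{-4}$. An index $+$ on any object means that $\lambda$ is replaced by $\lambda_+$.

Implicit constants may depend on $\beta,D,V,S,E$ and on the number of derivatives being estimated, but not on $\lambda$ or on the step of the iteration. We always assume that $\lambda$ is large, so any positive power of $\sigma$ absorbs such a constant. We write
\[
[f]_k:=\sup_{\RR^3\times\RR}|\partial^kf|,\qquad\|f\|_{-1}:=\inf\big\{[g]_0+[g']_0:\ f=g+\Div g'\big\},
\]
where the decomposition is understood componentwise.

Let $d(x):=\dist(x,\RR^3\setminus D)$ and $D_j:=\{d\ge j\sigma\}$. By mollifying indicator functions, choose cutoffs $\chi_j(x)\in[0,1]$ supported in $D_j$, equal to $1$ near $D_{j+1}$, and with $[\chi_j]_k\lesssim\sigma^{-k}$. Since $|\partial^kS|\lesssim d^m$ for all $k$ and $m$, we have
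\begin{equation}\label{E.flat}
[(1-\chi_{13})S]_k\lesssim\sigma^L\qquad\text{for all }k .
\end{equation}
In particular, the derivatives of $\chi_{13}S$ are bounded uniformly in $\lambda$.

\begin{definition}
A \emph{state of level} $\lambda$ is a smooth triple $(u,p,R)$ on $\RR^3\times\RR$ that vanishes outside $D_{11}\times\RR$, with $\Div u=0$ and $R$ symmetric, such that $v:=V+u$ satisfies
\begin{equation}\label{E.state}
\partial_tu+\Div(v\otimes v-V\otimes V+\chi_{13}S)+\nabla p=\Div R
\end{equation}
and, for $1\le k\le L$ and all $t$,
\begin{gather}
[u]_0\le C_*-\lambda^{-\beta},\qquad[u]_k\le\lambda^{k-\beta},\label{H.u}\\
[R]_0\le\delta,\qquad[R]_k\le\delta\lambda^k,\qquad\|\partial_tR\|_{-1}\le\delta\omega,\label{H.R}\\
\sigma^{-4}\delta\le E(t)-\int|v|^2dx\le\sigma^{-5}\delta .\label{H.E}
\end{gather}
\end{definition}

The constant $C_*$ is fixed by the first of the following two results.

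\begin{lemma}\label{L.start}
There is a constant $C_*$ such that a state of level $\lambda$ exists for all large~$\lambda$.
\end{lemma}

\begin{proposition}\label{P.iter}
If $\lambda$ is large and $(u,p,R)$ is a state of level $\lambda$, there is a state $(u_+,p_+,R_+)$ of level $\lambda_+$ such that $[u_+-u]_k\le\lambda_+^{k-\beta}$ for $k=0,1$.
\end{proposition}

\subsection{Passing to the limit}

Take $\lambda_0$ large and $\lambda_{q+1}:=\lambda_q^b$. The two results above give states $(u_q,p_q,R_q)$ of level $\lambda_q$. By interpolation, $\|u_{q+1}-u_q\|_{C^{\beta'}}\lesssim\lambda_{q+1}^{\beta'-\beta}$, where the H\"older norm is taken in space and time. So $u_q$ converges in $C^{\beta'}$, for every $\beta'<\beta$, to a divergence-free field $u$ that vanishes outside $D\times\RR$. By \eqref{H.R} and \eqref{E.flat}, equation \eqref{E.state} yields \eqref{E.weak} for $v:=V+u$. By \eqref{H.E}, the energy of $v$ is $E$. This proves Theorem~\ref{T.ci}.\qed

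\section{Basic tools}\label{S.tools}

\subsection{Two classes of functions}\label{SS.classes}

Let $\tau,\mu$ be parameters with $\sigma^{-1}\le\tau^{-1}\le\mu\le\lambda^2$. We write $f=O_\mu(A)$, or simply $f=O(A)$, if
\[
[f]_k\lesssim A\mu^k\qquad\text{for all }k\ge0 .
\]
Let $v$ be a divergence-free field with $v=O(1)$ and $\partial v=O(1/\tau)$, and let $D_t:=\partial_t+v\cdot\nabla$. We say that $f$ is \emph{transported}, with size $A$, and write $f\in\cT(A)$, if
\[
f=O(A)\qquad\text{and}\qquad D_tf=O(A/\tau).
\]
The Leibniz rule and the identity $[D_t,\partial_j]=-\partial_jv\cdot\nabla$ give
\[
\cT(A)\,\cT(A')\subset\cT(AA'),\qquad\nabla\cT(A)\subset\cT(\mu A),\qquad O(A)\subset\cT(\mu\tau A).
\]
Also $v\in\cT(1)$ and $\nabla^k\chi_j\in\cT(\sigma^{-k})$. If $f\in\cT(1)$ takes values in a fixed compact set, any fixed function of $f$ that is smooth near this set is in $\cT(1)$. Finally, from $\partial_tf=D_tf-\Div(vf)$ we get
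\begin{equation}\label{E.weakT}
f\in\cT(A)\quad\Longrightarrow\quad\|\partial_tf\|_{-1}\lesssim A/\tau\quad\text{and}\quad\int f\,dx\in\cT(A).
\end{equation}
For the last assertion $f$ must have spatial support in a fixed ball.

Convolutions are in space unless otherwise stated.

\begin{lemma}\label{L.kernel}
Let $K$ be smooth away from the origin and supported in a fixed ball.
\begin{enumerate}
\item If $\|K\|_{L^1}+\||x|\nabla K\|_{L^1}\le m$, then $f\mapsto K*f$ maps $O(A)$ to $O(mA)$ and $\cT(A)$ to $\cT(mA)$.
\item If $|\nabla^jK|\lesssim|x|^{-1-j}$ for $j\le3$, then $f\mapsto\nabla^2(K*f)$ maps $O(A)$ to $O(A/\sigma)$ and $\cT(A)$ to $\cT(A/\sigma)$. Moreover, (1) applies to $K$ and to $\nabla K$ with $m\lesssim1$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{L.flow}
Let $U$ be a vector field with $U=O(1)$ and $\partial U=O(\sigma/\tau)$. Let $X(s;x,t)$ be the position at time $s$ of its trajectory through $(x,t)$. Then, as functions of $(x,t)$ and uniformly for $|s-t|\le\tau$,
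\[
|X-x|\lesssim\tau,\qquad\partial X=O(1),\qquad\nabla X-\Id=O(\sigma).
\]
In particular, $f=O(A)$ implies $f(X,s)=O(A)$.
\end{lemma}

\subsection{An antidivergence of finite range}

Fix a ball $\mathcal B$ containing the unit neighborhoods of $D$ and of the spatial support of $V$. Let $G$ be the Newtonian kernel $G_0:=-1/(4\pi|x|)$ times a fixed cutoff, chosen so that $G*f=G_0*f$ on $\mathcal B$ whenever $f$ is supported in $\mathcal B$.

Let $\eta_r$ be a standard radial mollifier supported in the ball of radius $r\le 1$, and put $P_rf:=\eta_r*f$. By the mean value property, $G_r:=G_0-P_rG_0$ is supported in the same ball. By scaling, $|\nabla^jG_r|\lesssim|x|^{-1-j}$. For a vector field $f$ we define the symmetric matrix
\[
\cR_rf:=\nabla g+(\nabla g)^t-(\Div g)\Id,\qquad g:=G_r*f .
\]
Then
\begin{equation}\label{E.antidiv}
\Div\cR_rf=\Delta g=f-P_rf,\qquad\|G_r\|_{L^1}\lesssim r^2,\qquad\|\nabla G_r\|_{L^1}\lesssim r .
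\end{equation}
Both $P_r$ and $\cR_r$ enlarge supports by at most $r$.

\subsection{Mikado flows}

We use the building blocks of~\cite{DaS} in the following form.

\begin{lemma}\label{L.mikado}
Given a compact set of positive definite matrices, there are finitely many $k_j\in\ZZ^3\setminus\{0\}$ and smooth functions $\Gamma_j$ such that $M=\sum_j\Gamma_j(M)^2k_j\otimes k_j$ on this set. There are also smooth functions $\psi_j$ and vector fields $\Psi_j$ on $\TT^3$, all with zero mean, such that the $\psi_j$ have disjoint supports and
\[
k_j\cdot\nabla\psi_j=0,\qquad\int_{\TT^3}\psi_j^2=1,\qquad\curl\Psi_j=\psi_jk_j .
\]
\end{lemma}

\section{The gluing step}\label{S.glue}

We begin the proof of Proposition~\ref{P.iter}. Let $(u,p,R)$ be a state of level $\lambda$ and set
\[
N:=\lambda_+/\lambda,\qquad\mu:=\lambda/\sigma,\qquad\tau^{-1}:=\delta^{1/2}\lambda N^{1/3}.
\]
The exponents were chosen so that $N^\gamma=\lambda^\alpha$ and $N^{-\alpha}=\sigma^{20}$. This gives the sharp relations that we will need:
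\begin{equation}\label{E.par}
\omega\tau=\sigma^{20},\qquad\delta^{1/2}=\sigma^{20}\lambda_+^{-\beta},\qquad(\lambda\tau\delta)^2=\frac{\delta^{1/2}}{\tau\lambda_+}=\delta N^{-2/3}=\sigma^{40}\delta_+ .
\end{equation}
All other comparisons follow from the crude bounds
\[
\sigma^{-1200}\le N\le\lambda^{1/19},\qquad\lambda^{2/3}\le\tau^{-1}\le\lambda^{3/4},\qquad\lambda\delta^{1/2}\le\omega,\qquad\omega\delta\ge1 .
\]
We denote by \eqref{E.state}$_+$ the equation \eqref{E.state} with $\chi_{13}^+$ in place of $\chi_{13}$.

\subsection{Preparing the state}

Let $f_\ell$ be the spacetime mollification of $f$ at scale $\ell:=1/\mu$, with a compactly supported kernel whose moments of orders $1$ to $L$ vanish. Put $v_\ell:=V+u_\ell$; note that $V$ is not mollified. In this section $D_t$ and $\cT$ refer to $v_\ell$.

\begin{lemma}\label{L.moll}
The fields $u_\ell,p_\ell,R_\ell$ vanish outside $D_{10}\times\RR$. The triple $(u_\ell,p_\ell,R_\ell+R^{(1)})$ solves \eqref{E.state}$_+$ for a symmetric matrix $R^{(1)}=O(\sigma^L)$ that vanishes outside $D^+_{11}\times\RR$. Moreover, $[u-u_\ell]_k\lesssim\sigma^L\mu^k$ for $k\le L$, and
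\begin{gather}
v_\ell=O(1),\qquad\partial v_\ell=O(\omega),\qquad\nabla v_\ell\in\cT(\omega),\label{E.vl}\\
R_\ell=O(\delta),\qquad\partial_tR_\ell=O(\omega\delta)+\Div O(\omega\delta),\label{E.Rl}\\
\frac d{dt}\Big(E-\int|v_\ell|^2dx\Big)=O(\omega\delta).\label{E.El}
\end{gather}
\end{lemma}

\begin{proof}
Suppose that $[f]_k\lesssim\lambda^k$ for $k\le L$. Taylor's formula gives $[f-f_\ell]_k\lesssim\sigma^L\mu^k$ for $k\le L$, and differentiating the kernel gives $[f_\ell]_k\lesssim\lambda^L\mu^{k-L}=\sigma^L\mu^k$ for $k\ge L$. This applies to $u$ and to $Q:=v\otimes v-V\otimes V+\chi_{13}S$. Mollifying \eqref{E.state}, we find
\begin{align*}
R^{(1)}&=v_\ell\otimes v_\ell-V\otimes V+\chi_{13}^+S-Q_\ell\\
&=(v_\ell\otimes v_\ell-v\otimes v)+(Q-Q_\ell)+(\chi_{13}^+-\chi_{13})S .
\end{align*}
The bound $[R^{(1)}]_k\lesssim\sigma^L\mu^k$ follows from the first line when $k\ge L$, and from the second line and \eqref{E.flat} when $k\le L$. The first two bounds in \eqref{E.vl}, and \eqref{E.Rl}, follow from \eqref{H.u} and \eqref{H.R} by differentiating the kernel.

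Equation \eqref{E.state}$_+$ reads
\[
D_tv_\ell=-\nabla p_\ell+\Div(R_\ell+R^{(1)})+f_0,
\]
where $f_0:=\partial_tV+\Div(V\otimes V-\chi_{13}^+S)$ has bounded derivatives. Multiplying by $v_\ell$ and integrating by parts gives \eqref{E.El}. Taking the divergence gives $\Delta p_\ell=O(\omega^2+\mu^2\delta)=O(\sigma^{-2}\omega^2)$. Since $p_\ell=G*\Delta p_\ell$ on $\mathcal B$, Lemma~\ref{L.kernel} yields $\nabla^2p_\ell=O(\sigma^{-3}\omega^2)$. Therefore
\[
D_t\nabla v_\ell=\nabla D_tv_\ell-(\nabla v_\ell)^2=O(\sigma^{-3}\omega^2)\subset O(\omega/\tau).\qedhere
\]
\end{proof}

\subsection{Gluing with a collar}

We now replace $R_\ell$ by a transported stress which, near the times $t_i:=i\tau$, $i\in\ZZ$, is confined to the collar $\supp\nabla\chi_3\subset D_3\setminus D_4$.

\begin{proposition}\label{P.glue}
There are a divergence-free field $w$, a function $\bar p$ and symmetric matrices $\bar R,R^{(2)}$, all vanishing outside $D_2\times\RR$, such that $(u_\ell+w,\bar p,\bar R+R^{(1)}+R^{(2)})$ solves \eqref{E.state}$_+$ and:
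\begin{enumerate}
\item $w\in\cT(\sigma^{-3}\lambda\tau\delta)$ and $(1-\chi_6)w=O(\sigma^{-3}\tau\delta)$.
\item $\bar R\in\cT(\sigma^{-3}\delta)$. Moreover, $\bar R(x,t)=0$ unless $x\in D_3\setminus D_4$, or $x\in D_8$ and $\dist(t,\tau\ZZ)\ge\tau/3$.
\item $R^{(2)}\in\cT(\sigma^{30}\delta_+)$ and $\int(|v_\ell+w|^2-|v_\ell|^2)\,dx\in\cT(\delta)$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: the form of the correction.} Given a symmetric matrix $Z\in\cT(A)$ that vanishes outside $D_8\times\RR$, define
\begin{gather*}
H:=\chi_3\,(G*Z),\qquad h:=\Div H,\\
Y:=\Delta H-(\Div h)\Id,\qquad Y':=\nabla h-(\nabla h)^t,\qquad w:=\Div Y=\Div Y' .
\end{gather*}
The matrix $Y$ is symmetric. The matrix $Y'$ is skew, so $\Div w=0$. Both are supported in $D_3$, and $Y,Y'\in\cT(\sigma^{-2}A)$ by Lemma~\ref{L.kernel}.

On $D\setminus D_7$ we have $G*Z=P_\sigma(G*Z)$, since $G*Z$ is harmonic off $D_8$. Each derivative of $P_\sigma$ costs only $\sigma^{-1}$. Hence
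\begin{equation}\label{E.w}
w\in\cT(\sigma^{-2}\mu A),\qquad(1-\chi_6)w=O(\sigma^{-3}A),
\end{equation}
and
\begin{equation}\label{E.Y}
Y=Z+\cC Z-(\Div h)\Id,\qquad\text{where}\quad\cC f:=(2\nabla\chi_3\cdot\nabla+\Delta\chi_3)P_\sigma(G*f).
\end{equation}
The operator $\cC$ does not depend on time, and $\cC f$ is supported in the collar. By Lemma~\ref{L.kernel}, $\cC$ multiplies sizes by at most $\sigma^{-2}$, and $\nabla\cC$ and $\cC\nabla$ by at most $\sigma^{-3}$, both in the classes $O$ and in the classes $\cT$.

\smallskip
\emph{Step 2: the linearized equations.} For a divergence-free field $U$ consider
\[
B_U:=U\otimes w+w\otimes U-U\cdot\nabla Y,\qquad B'_U:=\nabla U\,Y'-Y(\nabla U)^t .
\]
These matrices have the same divergence. Indeed,
\[
(\Div B_U)_i=w_k\partial_kU_i-\partial_jU_k\,\partial_kY_{ij}=\partial_j(\partial_kU_i\,Y'_{kj})-\partial_k(Y_{ij}\,\partial_jU_k).
\]
The first one is symmetric, while the second one contains no derivatives of $Y$. We combine them in the symmetric matrix
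\[
\cL_UZ:=\cR_\sigma\Div B'_U+P_\sigma B_U ,
\]
which satisfies $\Div\cL_UZ=\Div B_U$ by \eqref{E.antidiv}.

The entries of $B_U$ are sums of terms of the form $\nabla(UY)$ and $(\nabla U)Y$. We have $u_\ell,V,\nabla V\in\cT(1)$ and $\nabla u_\ell\in\cT(\omega)$, so Lemma~\ref{L.kernel} gives
\begin{equation}\label{E.L}
\cL_{u_\ell}Z\in\cT(\sigma^{-3}\omega A),\qquad\cL_VZ\in\cT(\sigma^{-3}A).
\end{equation}
These matrices are supported in $D_9$ and in $D_2$, respectively. Since $B_{v_\ell}=B_{u_\ell}+B_V$,
\begin{equation}\label{E.lin}
\partial_tw+\Div(v_\ell\otimes w+w\otimes v_\ell)=\Div\big(D_tY+\cL_{u_\ell}Z+\cL_VZ\big).
\end{equation}

\smallskip
\emph{Step 3: the choice of $Z$.} Take a partition of unity $\vartheta_i(t)=\vartheta(t/\tau-i)$, where $\vartheta$ is supported in $(-\frac23,\frac23)$ and equals $1$ on $[-\frac13,\frac13]$. Let $X$ be the flow of $v_\ell$ and define
\[
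\cI_if(x,t):=\int_{t_i}^tf(X(s;x,t),s)\,ds,\qquad\cI:=\sum_i\vartheta_i\cI_i,\qquad\cJ:=\sum_i\vartheta_i'\cI_i .
\]
Then $D_t\cI_if=f$, so $D_t\cI f=f+\cJ f$. Moreover, $\cJ f=0$ when $\dist(t,\tau\ZZ)\le\tau/3$. By Lemma~\ref{L.flow},
\[
f=O(A)\quad\Longrightarrow\quad\cI f\in\cT(\tau A),\quad\cJ f\in\cT(A).
\]
If $f$ is supported in $D_9$, both functions are supported in $D_8$, because $\tau\ll\sigma$.

Thus $\cK:=-\cL_{u_\ell}\cI$ acts on symmetric matrices supported in $D_9$. By \eqref{E.L} and \eqref{E.par}, it maps $O(A)$ to $\cT(\sigma A)$. We set
\[
F:=\sum_{n=0}^{L-1}\cK^nR_\ell,\qquad Z:=-\cI F .
\]
Then $F-R_\ell\in\cT(\delta)$, $\cJ F\in\cT(\delta)$ and $Z\in\cT(\tau\delta)$. Since $\cL_{u_\ell}Z=\cK F$, the sum telescopes:
\begin{equation}\label{E.tel}
R_\ell+D_tZ+\cL_{u_\ell}Z=-\cJ F+\cK^LR_\ell .
\end{equation}
By \eqref{E.Y}, \eqref{E.lin} and \eqref{E.tel}, equation \eqref{E.state}$_+$ holds with $\bar p:=p_\ell+D_t\Div h$ and
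\[
\bar R:=-\cJ F+\cC\partial_tZ,\qquad R^{(2)}:=\cK^LR_\ell+\cL_VZ+v_\ell\cdot\nabla\cC Z+w\otimes w .
\]

\smallskip
\emph{Step 4: estimates.} Item (1) is \eqref{E.w} with $A=\tau\delta$. The four terms of $R^{(2)}$ are transported, with sizes $\sigma^L\delta$, $\sigma^{-3}\tau\delta$, $\sigma^{-3}\tau\delta$ and $\sigma^{-6}(\lambda\tau\delta)^2$. By \eqref{E.par} and the bound $\tau\le N^{-2/3}$, each of them is at most $\sigma^{30}\delta_+$. The change in energy is $\int(|w|^2-2\nabla v_\ell:Y)\,dx$, which is in $\cT(\delta)$ by \eqref{E.weakT}. This proves (3).

The support of $\bar R$ is as claimed, so it only remains to show that $\cC\partial_tZ\in\cT(\sigma^{-3}\delta)$. We write
\[
\partial_tZ=-R_\ell-(F-R_\ell)-\cJ F-\Div(v_\ell Z).
\]
The last three terms are handled by the mapping properties of $\cC$ and $\cC\nabla$. The matrix $R_\ell$ is not known to be transported, and here we use the weak bound in \eqref{E.Rl}. It gives
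\[
D_t\,\cC R_\ell=\cC\partial_tR_\ell+v_\ell\cdot\nabla\cC R_\ell=O(\sigma^{-3}\omega\delta),
\]
so $\cC R_\ell\in\cT(\sigma^{-3}\delta)$ as well.
\end{proof}

\section{The perturbation step}\label{S.pert}

\subsection{Adding Mikado flows}

The next lemma will be applied twice, so we state it for any $\tau,\mu,v$ as in Section~\ref{SS.classes}.

\begin{lemma}\label{L.pert}
Let $\mu/\sigma\le\Lambda\le\lambda^2$ and $r:=1/(\sigma\Lambda)$. Let $a\in\cT(A)$ be a function with spatial support in $D$, and let $M\in\cT(1)$ take values in a fixed compact set of positive definite matrices. Let $\Phi$ be an $\RR^3$-valued map such that, on a neighborhood of $\supp a$, it is smooth and
\[
\nabla\Phi\in\cT(1),\qquad\det\nabla\Phi\gtrsim1,\qquad D_t\Phi=O\big(1/(\Lambda\tau)\big).
\]
Then there are a divergence-free field $W$ and a symmetric matrix $R_W$, supported within spatial distance $r$ of $\supp a$, such that
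\[
\partial_tW+\Div(v\otimes W+W\otimes v+W\otimes W)=\Div(a^2M+R_W).
\]
With $\delta_*:=r(A/\tau+A^2\mu)$, they satisfy
\begin{gather*}
W=O_\Lambda(A),\qquad R_W=O_\Lambda(\delta_*),\qquad\|\partial_tR_W\|_{-1}\lesssim\delta_*/\tau,\\
\Big|\int\big(|v+W|^2-|v|^2-a^2\tr M\big)\,dx\Big|\lesssim\delta_* .
\end{gather*}
\end{lemma}

\begin{proof}
We call a function \emph{oscillatory of size} $A'$ if it is a finite sum of terms $c\,g(\Lambda\Phi)$, where $c=O(A')$ is supported in $\supp a$ and $g$ is a fixed smooth function on $\TT^3$ with zero mean. Such a function is $O_\Lambda(A')$, and we claim that
\begin{equation}\label{E.osc}
P_r\big[c\,g(\Lambda\Phi)\big]=O_\Lambda(\sigma^LA').
\end{equation}
To see this, let $\tilde g:=\nabla\Delta^{-1}g$, which has zero mean, and $\tilde c:=c(\nabla\Phi)^{-1}$. Then
\[
c\,g(\Lambda\Phi)=\Lambda^{-1}\partial_j\big[\tilde c_{jl}\,\tilde g_l(\Lambda\Phi)\big]-\Lambda^{-1}(\partial_j\tilde c_{jl})\,\tilde g_l(\Lambda\Phi).
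\]
In the first term we move the derivative to the kernel of $P_r$ and gain $1/(\Lambda r)=\sigma$. The second term is oscillatory of size $A'\mu/\Lambda\le\sigma A'$. Repeating this $L$ times proves \eqref{E.osc}.

Let $J:=(\det\nabla\Phi)(\nabla\Phi)^{-1}$. Apply Lemma~\ref{L.mikado} to a fixed compact set containing the values of $J^{-1}MJ^{-t}$, and put $a_j:=a\,\Gamma_j(J^{-1}MJ^{-t})\in\cT(A)$. Then $\sum_ja_j^2\,Jk_j\otimes Jk_j=a^2M$. Define
\[
\widetilde W:=\frac1\Lambda\sum_j\curl\big[a_j(\nabla\Phi)^t\Psi_j(\Lambda\Phi)\big].
\]
Since the exterior derivative commutes with pullbacks, $\widetilde W=W_0+W_1$ with
\[
W_0:=\sum_ja_j\psi_j(\Lambda\Phi)Jk_j,\qquad W_1:=\frac1\Lambda\sum_j\nabla a_j\times(\nabla\Phi)^t\Psi_j(\Lambda\Phi).
\]
Both fields are oscillatory, with coefficients in $\cT(A)$ and $\cT(A\mu/\Lambda)$, respectively. Averaging $\widetilde W\otimes\widetilde W$ in the fast variable $\Lambda\Phi$ gives $a^2M+M_1$, where the symmetric matrix $M_1\in\cT(A^2\mu/\Lambda)\subset\cT(\delta_*)$ comes from the terms containing $W_1$. Therefore
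\[
\Theta:=v\otimes\widetilde W+\widetilde W\otimes v+\widetilde W\otimes\widetilde W-a^2M-M_1
\]
is oscillatory of size $A+A^2$. Consider the force
\[
f:=\partial_t\widetilde W+\Div\Theta=D_t\widetilde W+\widetilde W\cdot\nabla v+\Div\big(\widetilde W\otimes\widetilde W-a^2M-M_1\big).
\]
The first two terms on the right are $O_\Lambda(A/\tau)$, by the bound on $D_t\Phi$. The $\psi_j$ have disjoint supports and $Jk_j\cdot\nabla[\psi_j(\Lambda\Phi)]=0$, so
\[
\Div(W_0\otimes W_0)=\sum_j\psi_j^2(\Lambda\Phi)\Div(a_j^2\,Jk_j\otimes Jk_j)=O_\Lambda(A^2\mu).
\]
The other terms in the divergence are also $O_\Lambda(A^2\mu)$. Hence $f=O_\Lambda(\delta_*/r)$.

We now filter out the low frequencies and set $W:=\widetilde W-P_r\widetilde W$. By \eqref{E.antidiv},
\[
\partial_tW+\Div\Theta=f-P_rf+P_r\Div\Theta=\Div(\cR_rf+P_r\Theta).
\]
So the required equation holds with
\begin{gather*}
R_W:=\cR_rf+P_r\Theta+M_1+\Theta',\\
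\Theta':=(v+W)\otimes(v+W)-(v+\widetilde W)\otimes(v+\widetilde W).
\end{gather*}
By \eqref{E.osc} and the inequality $\sigma^L\le\Lambda^{-2}$, the matrices $P_r\Theta$ and $\Theta'$ are $O_\Lambda(\delta_*/\Lambda)$. By \eqref{E.antidiv}, $\cR_rf=O_\Lambda(\delta_*)$. Also, $\partial_t\cR_rf$ consists of first derivatives of $G_r*\partial_tf$, so
\[
\|\partial_t\cR_rf\|_{-1}\lesssim r^2\Lambda\,\delta_*/r=\delta_*/\sigma\le\delta_*/\tau .
\]
Together with \eqref{E.weakT} for $M_1$, this proves the bounds on $R_W$. Finally, the integral in the statement equals $\int\tr(\Theta+M_1+\Theta')\,dx$, and $\int\Theta\,dx=\int P_r\Theta\,dx$.
\end{proof}

In both applications we use the Lagrangian coordinates $\Phi^0$ of $V$, defined by
\[
(\partial_t+V\cdot\nabla)\Phi^0=0,\qquad\Phi^0(x,0)=x .
\]
As $V$ has compact support in spacetime, the derivatives of $\Phi^0$ are bounded. Moreover, $\det\nabla\Phi^0=1$.

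\subsection{Proof of Proposition~\ref{P.iter}}

We continue with the notation of Section~\ref{S.glue} and put $\bar v:=v_\ell+w$. By Proposition~\ref{P.glue} and \eqref{E.par}, $w=O(\sigma/(\mu\tau))$. So the classes $\cT$ do not change if $v_\ell$ is replaced by $\bar v$, and from now on $D_t:=\partial_t+\bar v\cdot\nabla$.

\smallskip
\emph{The phase.} Lemma~\ref{L.flow} applies to $U:=v_\ell+\chi_6w$. Let $X$ be its flow and set
\[
\Phi(x,t):=\Phi^0\big(X(t_i;x,t),t_i\big)\qquad\text{for }t_i\le t<t_{i+1}.
\]
Outside $D_6$ we have $U=V$, and a trajectory through a point $x\notin D_5$ stays outside $D_6$ for a time $\tau$. Hence
\[
\Phi(x,t)=\Phi^0(x,t)\qquad\text{for all }x\notin D_5\text{ and all }t .
\]
This is the key point: $\Phi$ can only jump on $D_5\times\tau\ZZ$. Away from this set $\Phi$ is smooth, and Lemma~\ref{L.flow} gives $\nabla\Phi=O(1)$ and $\det\nabla\Phi\ge\frac12$. Since $(\partial_t+U\cdot\nabla)\Phi=0$, we also have
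\begin{align*}
D_t\Phi&=(1-\chi_6)w\cdot\nabla\Phi=O(\sigma^{-3}\tau\delta),\\
D_t\nabla\Phi&=-\nabla\Phi\nabla U+(1-\chi_6)w\cdot\nabla(\nabla\Phi)=O(1/\tau).
\end{align*}

\smallskip
\emph{The amplitude.} Take $\xi(t)\in[0,1]$ equal to $1$ near $\tau\ZZ$, vanishing for $\dist(t,\tau\ZZ)\ge\tau/3$, and with $[\xi]_k\lesssim\tau^{-k}$. The cutoff
\[
\theta(x,t):=\chi_2(x)\big(1-\chi_4(x)\xi(t)\big)\in\cT(1)
\]
vanishes near $D_5\times\tau\ZZ$ and equals $1$ wherever $\bar R\ne0$. At all times it equals $1$ on $D_3\setminus D_4$, which contains a ball of radius $\sigma/3$. Let $\rho:=n/m$, where
\[
n(t):=E-\int|\bar v|^2dx+\int\tr\bar R\,dx-2\sigma_+^{-4}\delta_+,\qquad m(t):=3\int\theta^2dx .
\]
By \eqref{H.E}, \eqref{E.weakT}, Lemma~\ref{L.moll} and Proposition~\ref{P.glue},
\[
\sigma^{-4}\delta\lesssim n\lesssim\sigma^{-5}\delta,\qquad n'=O(\sigma^{-3}\delta/\tau),\qquad\sigma^3\lesssim m\lesssim1,\qquad m'=O(1/\tau).
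\]
Let $\tau':=\sigma^3\tau$, and let $\cT'$ be the classes defined with $\tau'$ in place of $\tau$. Note that $1/\tau'\le\mu$. The bounds above give $\sigma^{-4}\delta\lesssim\rho\lesssim\sigma^{-8}\delta$ and $(\log\rho)'=O(1/\tau')$. Consequently,
\[
a:=\theta\rho^{1/2}\in\cT'(\sigma^{-4}\delta^{1/2}),\qquad\bar R/\rho\in\cT'(\sigma).
\]
Thus $M:=\Id-\bar R/\rho$ is close to the identity, and $a^2M=\rho\theta^2\Id-\bar R$.

\smallskip
\emph{The new state.} We apply Lemma~\ref{L.pert} with the field $\bar v$, the time scale $\tau'$, $\Lambda:=\lambda_+$ and $A:=\sigma^{-4}\delta^{1/2}$. The hypothesis on $D_t\Phi$ holds because $\lambda_+\tau^2\delta=N^{1/3}/\lambda\le1$. By \eqref{E.par},
\[
A=\sigma^{16}\lambda_+^{-\beta},\qquad\delta_*=\sigma^{-8}\frac{\delta^{1/2}}{\tau\lambda_+}+\sigma^{-10}\frac\delta N\lesssim\sigma^{30}\delta_+ .
\]
The triple
\[
u_+:=u_\ell+w+W,\qquad p_+:=\bar p-\rho\theta^2,\qquad R_+:=R^{(1)}+R^{(2)}+R_W
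\]
solves \eqref{E.state}$_+$. It vanishes outside $D_{11}^+\times\RR$, because $r\le\sigma$ and $D_1\subset D_{11}^+$.

It remains to check the three estimates. First, $w+W=O_{\lambda_+}(\sigma\lambda_+^{-\beta})$. Since $[u_\ell]_k\lesssim\lambda^{k-\beta}$ for $1\le k\le L$ and $[u-u_\ell]_k\lesssim\sigma^L\mu^k$, this gives the bound on $u_+-u$ and \eqref{H.u} at level $\lambda_+$. Second, $R^{(1)}+R^{(2)}\in\cT(\sigma^{30}\delta_+)$. So $R_+=O_{\lambda_+}(\sigma^{30}\delta_+)$ and, by \eqref{E.weakT},
\[
\|\partial_tR_+\|_{-1}\lesssim\sigma^{30}\delta_+/\tau'=\sigma^7\delta_+\omega .
\]
This implies \eqref{H.R} at level $\lambda_+$. Third, $\int a^2\tr M\,dx=n-\int\tr\bar R\,dx$, so
\[
\Big|E-\int|V+u_+|^2dx-2\sigma_+^{-4}\delta_+\Big|\lesssim\sigma^{30}\delta_+ ,
\]
which gives \eqref{H.E} at level $\lambda_+$.\qed

\subsection{Proof of Lemma~\ref{L.start}}

No gluing is needed here. We use Lemma~\ref{L.pert} with
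\[
v:=V,\qquad\Phi:=\Phi^0,\qquad\tau^{-1}=\mu:=\sigma^{-1},\qquad\Lambda:=\sigma\lambda^{1-\beta},\qquad A:=1 .
\]
We take $a:=\chi_{12}\rho^{1/2}$ and $M:=\Id-\chi_{13}S/\rho$, where now
\[
\rho(t):=\Big(3\int\chi_{12}^2\,dx\Big)^{-1}\Big(E-\int|V|^2dx+\int\chi_{13}\tr S\,dx-2\sigma^{-4}\delta\Big).
\]
Condition \eqref{E.energy} holds with a margin that is uniform in $t$. Also, $\int\chi_{12}^2$ is at most $|D|$ and tends to $|D|$ as $\lambda\to\infty$. Hence $\rho\ge\|S\|+c$ for some $c>0$ independent of $\lambda$, and $\rho$ and its derivatives are bounded. So the lemma applies, and
\[
\delta_*=2\sigma^{-3}\lambda^{\beta-1}=2\sigma^{-3}\lambda^{-4\alpha}\delta\le\sigma\delta .
\]
The triple $(W,-\rho\chi_{12}^2,R_W)$ solves \eqref{E.state} and vanishes outside $D_{11}\times\RR$. The bound $W=O_\Lambda(1)$ gives \eqref{H.u} for a suitable constant $C_*$, and the bounds on $R_W$ give \eqref{H.R}. Finally, $E-\int|V+W|^2dx$ differs from $2\sigma^{-4}\delta$ by at most $C\sigma\delta$, which gives \eqref{H.E}.\qed

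\section{Proof of Theorem~\ref{T.main}}\label{S.main}

\subsection{Sufficiency}

Assume \eqref{E.comp}, and let $D$ and $(V,\Pi,S)$ be as in Proposition~\ref{P.ext}. We extend $V$ and $S$ to all times by Seeley's reflection formula~\cite{Seeley}, with a cutoff. This is a linear operator $C^\infty([0,T])\to C^\infty_c(\RR)$ that acts only on the time variable. So it preserves joint smoothness, spatial supports, symmetry and the condition $\Div V=0$. Choose $e_0>0$ with
\[
e_0^2>\sup_{t\in\RR}\int|V|^2dx+6|D|\,\|S\| .
\]
Given $e\in C^\infty([0,T],[e_0,\infty))$, extend $e^2$ to a function $E$ satisfying the hypotheses of Theorem~\ref{T.ci}, and let $v$ be the field provided by that theorem. By \eqref{E.sub} and \eqref{E.weak}, $v$ is a weak solution on $\RR^3\times(0,T)$. It equals $V$ outside $D$, so it extends $v_0$ and is supported in $\overline\Omega\cup\overline D\subset\Omega'$. Its $L^2$ norm is $e(t)$. Taking $e$ constant, we obtain an admissible solution.

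\subsection{Necessity}

Fix $a\in\RR^3$ and let $X:=(a\cdot x)\partial_tv_0+(a\cdot v_0)v_0+p_0a$. As in \eqref{E.flux}, both $v_0$ and $X$ are divergence-free in $\Omega$. When $\partial\Omega$ is connected, \eqref{E.comp} therefore follows from the divergence theorem.

In general, suppose that a weak solution $v$ extends $v_0$. A component $\Sigma$ of $\partial\Omega$ separates $\RR^3$ into a bounded and an unbounded region. So there is $\phi\in C_c^\infty(\RR^3)$ whose gradient is supported in a thin collar of $\Sigma$ inside $\Omega$, and which equals $0$ on one side of this collar and $1$ on the other. The fluxes in \eqref{E.comp} are, up to sign, $\int v_0\cdot\nabla\phi\,dx$ and $\int X\cdot\nabla\phi\,dx$. The first one vanishes because $\Div v=0$.

For the second, we test the equation with the divergence-free field
\[
\tfrac12\curl(\phi\,a\times x)=\phi a+\varphi,\qquad\varphi:=\tfrac12\nabla\phi\times(a\times x).
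\]
Using $\Div v=0$ again, we have $\int v\cdot\phi a\,dx=-\int(a\cdot x)v_0\cdot\nabla\phi\,dx$. The field $\varphi$ is supported in $\Omega$ and $\Div\varphi=-a\cdot\nabla\phi$, so the equation for $v_0$ gives
\[
\int\big(\partial_tv_0\cdot\varphi-\nabla\varphi:(v_0\otimes v_0)\big)\,dx=-\int p_0\,a\cdot\nabla\phi\,dx .
\]
Hence, for $0<t<T$,
\[
0=\frac d{dt}\int v\cdot(\phi a+\varphi)\,dx-\int\nabla(\phi a+\varphi):(v\otimes v)\,dx=-\int X\cdot\nabla\phi\,dx .
\]
By continuity, \eqref{E.comp} holds on $[0,T]$.\qed

\appendix

\section{Proofs of the auxiliary lemmas}\label{A.aux}

\begin{proof}[Proof of Lemma~\ref{L.kernel}]
In (1), the claim about $O(A)$ is clear because derivatives commute with convolution. Integrating by parts and using $\Div v=0$, we get
\[
D_t(K*f)(x)-(K*D_tf)(x)=\int\nabla K(y)\cdot\big(v(x)-v(x-y)\big)f(x-y)\,dy .
\]
As a function of $(x,t)$, the difference $v(x)-v(x-y)$ is $O(|y|/\tau)$. So the right-hand side is $O(mA/\tau)$.

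For (2), use a cutoff at radius $1/\mu$ to split $K=K_1+K_2$, with $K_1$ supported near the origin. Then
\[
\nabla^2(K*f)=\nabla K_1*\nabla f+\nabla^2K_2*f .
\]
Part (1) applies to $\nabla K_1$ with $m\lesssim1/\mu$, which compensates for the derivative of $f$. It applies to $\nabla^2K_2$ with $m\lesssim\log\mu\lesssim1/\sigma$. The last assertion holds because $|x|^{-2}$ is locally integrable.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L.flow}]
The first bound is clear. Since $\partial_s\nabla X=\nabla U(X,s)\nabla X$, Gr\"onwall's inequality gives $|\nabla X-\Id|\lesssim\sigma$. Differentiate this equation $k$ times in $x$. By induction on $k$,
\[
|\partial_s\nabla^{k+1}X|\lesssim\frac\sigma\tau\big(|\nabla^{k+1}X|+\mu^k\big),
\]
and so $|\nabla^{k+1}X|\lesssim\sigma\mu^k$ for $k\ge1$. Derivatives in $t$ are reduced to derivatives in $x$ by the identity $\partial_tX=-\nabla X\,U(x,t)$. The last claim follows from the chain rule.
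\end{proof}

\begin{proof}[Proof of Lemma~\ref{L.mikado}]
Consider the six vectors $z=e_i\pm e_j$, $i<j$. The matrices $z\otimes z$ form a basis of the symmetric matrices, and their sum is $4\Id$. Given a positive definite $M_0$, approximate the vectors $M_0^{1/2}z$ by rational ones and clear denominators. This yields six integer vectors $k$ such that every $M$ near $M_0$ is a combination of the $k\otimes k$ with positive coefficients, which are linear in $M$. We patch finitely many of these decompositions with cutoffs whose squares add up to one, allowing repetitions in the list $k_j$.

After generic translations, the closed geodesics of $\TT^3$ with directions $k_j$ are pairwise disjoint. Let $\psi_j$ be a smooth function of the distance to the $j$th geodesic, supported in a thin tube around it, with zero mean and unit $L^2$ norm. Then $\psi_jk_j$ is divergence-free with zero mean, and we take $\Psi_j:=-\Delta^{-1}\curl(\psi_jk_j)$.
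\end{proof}

\end{document}
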